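\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{One-Sided Dynamic Functional Principal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic principal components give the best low-dimensional linear summary of a stationary functional time series, but they are computed from future as well as past observations. We determine, up to absolute constants, the worst-case cost of using the present and the past only. Let $\Lambda_m$ be the variance explained by the $m$-th dynamic component. For every stationary series with a spectral density, $6q$ one-sided components reconstruct the current curve with mean squared error at most
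\[
\sum_{m>q}\Lambda_m+Kq(\Lambda_1\cdots\Lambda_q)^{1/q},
\]
where $K$ is an absolute constant. Conversely, for every sequence $(\Lambda_m)$ there is a Gaussian series for which $q$ one-sided components leave an error of at least $\sum_{m>2q}\Lambda_m+q(\Lambda_1\cdots\Lambda_{2q})^{1/(2q)}$. Hence polynomial rates of approximation are never lost. If $p$ two-sided components leave a fraction $\varepsilon$ of the variance unexplained, then of the order of $p\log(1/\varepsilon)$ one-sided components are sufficient, and in the worst case necessary, for an error of the same order. This number is attained by projections on random curves that are drawn without looking at the data. No factor structure, smoothness, eigenvalue gap or mixing condition is assumed.
\end{abstract}

\noindent\textbf{Keywords.} Causal filters, corona theorem, dimension reduction, dynamic principal components, functional time series, random projections, spectral factorization.

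\section{Introduction}

A sequence of curves observed day after day is usually analyzed through a few scalar series, the scores, from which the curves can be approximately recovered. Static functional principal components (FPCs) form the scores from one curve at a time. When the curves are serially dependent, this can be arbitrarily wasteful. H\"ormann, Kidzi\'nski and Hallin~\cite{HKH}, and Panaretos and Tavakoli~\cite{PT}, extended Brillinger's dynamic principal components~\cite{Br} to functional data. The resulting {\it dynamic FPCs} are optimal among all time-invariant linear filters, and their error is the integral of the discarded eigenvalues of the spectral density operator; see also~\cite{HHL}.

This optimum is not available in real time. Today's score involves the curves of the coming days, and the reconstruction of today's curve involves future scores. The method thus fails at the end of the sample, which is where monitoring and forecasting take place. The optimal filters are found frequency by frequency, whereas one-sidedness is a constraint that ties all frequencies together.

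Several remedies have been proposed. In factor models, Forni et al.~\cite{FHLR,FHLZ} obtain one-sided estimators when the factor space is finite-dimensional or the common component has a rational spectrum, and Gersing~\cite{Ge} studies the existence of one-sided representations more generally. These results concern a cross-section whose size tends to infinity. Guo et al.~\cite{GTH} use the free phase of the dynamic eigenfunctions to concentrate the filters, which remain two-sided. The closest work is that of Pe\~na, Smucler and Yohai~\cite{PSY}. They define one-sided components by minimizing the reconstruction error over one-sided filters of fixed order, prove that the sample minimizers are consistent, and show that the common part of a finite-lag factor model is recovered. To our knowledge, the basic question has remained open: {\it for a general stationary series, how much of the dimension reduction achieved by dynamic FPCs can be achieved by one-sided filters?}

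We answer this question in terms of the dynamic eigenvalues. The cost of one-sidedness is governed by their {\it geometric mean}. Theorem~\ref{th:upper} gives an upper bound for every series. Theorem~\ref{th:lower} shows that, for every prescribed sequence of eigenvalues, the bound cannot be improved except for absolute constants in the error and in the number of components. Theorem~\ref{th:random} gives a slightly weaker bound for scores that need no knowledge of the process: they are inner products of the current curve with random curves, and all the dynamics is left to the reconstruction.

Section~\ref{se:ill} explains the results on examples, and Section~\ref{se:met} states them. Section~\ref{se:pr} comments on implementation, and Section~\ref{se:con} concludes. The proofs are in Appendices~A and~B. They rest on two propositions on analytic matrix functions, which are proved in Appendix~C.

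Some ideas in the proofs come from other fields. The static counterpart of Theorem~\ref{th:random} is the analysis of randomized low-rank approximation~\cite{HMT}. That causal filtering errors in white noise are controlled by log-determinants is classical~\cite{YJ,Du}. Our main estimate, Lemma~\ref{le:key}, differentiates a spectral factor with respect to the random curves; the computation is modelled on Donaldson's functional for Hermitian metrics~\cite{Do} and on the Polyakov--Wiegmann identity~\cite{PW}. We combine it with the corona theorem and with an analytic cut-off of the kind used by Bourgain and Kislyakov (see~\cite{Ki}).

\section{Illustration of the results}\label{se:ill}

The geometric mean is already visible in dimension two. Let $e_1,e_2$ be orthonormal curves, let the $\epsilon^k_t$ be independent standard normal variables, and put
\[
X_t=(\sigma\epsilon^1_t+\epsilon^2_{t-1})e_1+\sigma\epsilon^2_te_2 .
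\]
The variances explained by the two dynamic FPCs satisfy $\Lambda_1\ge1$ and $\Lambda_1\Lambda_2=\sigma^4$. One two-sided component therefore leaves an error of at most $\sigma^4$. But each day brings two new independent shocks of variance $\sigma^2$, and a single score computed on that day cannot carry both. Its error is at least $\sigma^2=(\Lambda_1\Lambda_2)^{1/2}$. Theorem~\ref{th:upper} says that, up to constants, nothing worse than this effect can happen. Here are two consequences.

\medskip\noindent\emph{Smooth curves:} Suppose that $\Lambda_m$ is of order $m^{-\alpha}$, with $\alpha>1$. The geometric mean of the first $q$ values is then of order $q^{-\alpha}$. Thus $r$ one-sided components have an error of order $r^{1-\alpha}$, exactly as $r$ two-sided ones. This holds however irregularly the dynamic eigenfunctions depend on the frequency.

\medskip\noindent\emph{Large panels:} Suppose that the series has $N\ge3$ coordinates, with $\Lambda_1\le aN$ and $\Lambda_{p+1}\le a$, as in a model with $p$ dynamic factors. For $q=\lceil p\log N\rceil$, the geometric mean is at most $ea$. Hence $6q$ one-sided components come within $O(ap\log N)$ of the total error of $p$ dynamic components, while the total variance is typically of order $N$. The loadings may involve infinitely many lags.

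\section{Methodology for $L^2$ curves}\label{se:met}

\subsection{Notation and setup}

Let $H$ be the real space $L^2([0,1])$; any separable Hilbert space would do. Throughout, $(X_t\colon t\in\mathbb Z)$ is a centered, weakly stationary $H$-valued process with $E\|X_t\|^2<\infty$. Our only assumption is that it has a spectral density operator: the autocovariance operators are
\[
C_h=\int_{-\pi}^\pi e^{\ii h\theta}\mathcal F_\theta\,d\theta
\]
for some non-negative operators $\mathcal F_\theta$ on the complexification of $H$. The summability condition of~\cite{HKH} is sufficient for this. Let $\lambda_1(\theta)\ge\lambda_2(\theta)\ge\cdots$ be the eigenvalues of $\mathcal F_\theta$, and set
\[
\Lambda_m:=\int_{-\pi}^\pi\lambda_m(\theta)\,d\theta,\qquad
\cE_q:=\sum_{m>q}\Lambda_m,\qquad
\gamma_q:=(\Lambda_1\cdots\Lambda_q)^{1/q}.
\]
Then $\cE_0=E\|X_t\|^2$, and $\cE_q$ is the error of the dynamic Karhunen--Lo\`eve expansion with $q$ terms~\cite[Theorem~2]{HKH}. The letter $K$ denotes absolute constants, which may change from line to line.

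\subsection{One-sided dynamic FPCs}

\begin{Definition}\label{def}
A {\em one-sided scheme of dimension $r$} consists of an integer $L\ge0$ and curves $\phi_{m\ell},\upsilon_{m\ell}\in H$, for $1\le m\le r$ and $0\le\ell\le L$. Its scores and its reconstruction are
\begin{equation}\label{e:scheme}
Y_{mt}:=\sum_{\ell=0}^L\ip{X_{t-\ell}}{\phi_{m\ell}},\qquad
\tilde X_t:=\sum_{m=1}^r\sum_{\ell=0}^LY_{m,t-\ell}\,\upsilon_{m\ell}.
\end{equation}
We write $\cE_r^+$ for the infimum of $E\|X_t-\tilde X_t\|^2$ over all such schemes.
\end{Definition}

Both steps in \eqref{e:scheme} can be carried out at time $t$. The optimality of dynamic FPCs gives $\cE^+_r\ge\cE_r$. Our main result is an inequality in the other direction.

\begin{Theorem}[Upper bound]\label{th:upper}
There is an absolute constant $K$ such that, for every process as above and every $q\ge1$,
\[
\cE^+_{6q}\le\cE_q+Kq\gamma_q .
\]
\end{Theorem}

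The geometric mean cannot be avoided, whatever the eigenvalues. Nor does it help to allow time-varying filters, nonlinear reconstructions or a fixed delay.

\begin{Theorem}[Lower bound]\label{th:lower}
Let $\Lambda_1\ge\Lambda_2\ge\cdots\ge0$ be summable, and let $1\le r<N$. There is a Gaussian moving average of finite order, with $\lambda_m(\theta)=\Lambda_m/(2\pi)$ for all $m$ and $\theta$, such that
\begin{equation}\label{e:lower}
\cE^+_r\ge\cE_N+(N-r)\gamma_N .
\end{equation}
Moreover, given an integer $b\ge0$ and $\eta>0$, the process can be chosen with the following property. Suppose that at each time $t$ we record $r$ linear functionals of $(X_s\colon s\le t)$, whose non-random coefficients may depend on $t$, and that we estimate $X_t$ by any measurable function of the records up to time $t+b$. Then the long-run average of the mean squared errors is at least the right-hand side of \eqref{e:lower} minus $\eta$.
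\end{Theorem}

Taking $N=2r$, we obtain the worst case for each sequence of eigenvalues.

\begin{Corollary}\label{co:worst}
Let $W_r$ be the supremum of $\cE_r^+$ over all processes with a given sequence $(\Lambda_m)$, and put $\beta_q:=\cE_q+q\gamma_q$. Then $W_r\ge\beta_{2r}/2$ for $r\ge1$, and $W_r\le K\beta_{\lfloor r/6\rfloor}$ for $r\ge6$.
\end{Corollary}

\subsection{Random static scores}

The filters behind Theorem~\ref{th:upper} depend on the spectral density. One can do almost as well with scores that do not. Let $H_d$ be any subspace of $H$ of finite dimension $d$, and let $Q_d$ be the orthogonal projection onto it.

\begin{Theorem}[Universal scores]\label{th:random}
Let $\zeta_1,\ldots,\zeta_{6q}$ be independent standard Gaussian elements of $H_d$, independent of $(X_t)$, and put $Y_{mt}:=\ip{X_t}{\zeta_m}$. Given the $\zeta_m$, let $\cE(\zeta)$ be the infimum of the errors of the one-sided reconstructions \eqref{e:scheme} based on these scores. Then
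\[
E\,\cE(\zeta)\le E\|X_t-Q_dX_t\|^2+K\prod_{m=1}^q(\cE_q+q\Lambda_m)^{1/q}.
\]
For $1\le p<q$, the product is at most $2\,\cE_0^{p/q}\cE_p^{1-p/q}$.
\end{Theorem}

The first term tends to zero as $H_d$ increases to $H$, and the second does not depend on $d$.

\begin{Corollary}[Rates and dimensions]\label{co:rates}\mbox{}\\
(a) If $\Lambda_m=O(m^{-\alpha})$ with $\alpha>1$, then $\cE^+_r=O(r^{1-\alpha})$. If $\Lambda_m=O(e^{-cm^\alpha})$ with $c,\alpha>0$, then $\cE^+_r=O(e^{-c'r^\alpha})$ for some $c'>0$.\\[1ex]
(b) If $\cE_p\le\varepsilon\cE_0$ with $0<\varepsilon<1$, then $\cE^+_r\le K\varepsilon\cE_0$ for $r=6\lceil p\log(e/\varepsilon)\rceil$.\\[1ex]
(c) For $0<\varepsilon\le1/2$ and $r\ge p\ge1$, there is a process with $\cE_p=\varepsilon\cE_0$ and $\cE^+_r\ge\frac14\varepsilon^{1-p/(2r)}\cE_0$.
\end{Corollary}

By (c), a guarantee $\cE_r^+\le M\varepsilon\cE_0$ with a fixed $M\ge1$ requires $r\ge p\log(1/\varepsilon)/(2\log 4M)$. The logarithm in (b) is therefore necessary.

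\subsection{Forecasting and estimation}

Let $P_t$ denote best linear prediction from $(X_s\colon s\le t)$.

\begin{Corollary}[Forecasting]\label{co:fore}
Let $h,q\ge1$ and $\eta>0$. There are $6(h+1)q$ one-sided scores whose present and past values yield a linear forecast of $X_{t+h}$ with mean squared error at most
\[
E\|X_{t+h}-P_tX_{t+h}\|^2+\cE_q+Kq\gamma_q+\eta .
\]
\end{Corollary}

The bounds can also be reached from data. Let $H_L$ be spanned by the first $L$ elements of an orthonormal basis. Let $\mathcal S_L$ be the compact set of schemes of dimension $r$ with $L$ lags whose curves lie in $H_L$ and have norm at most $L$. Let $\hat S_n\in\mathcal S_L$ minimize $\sum_{t=2L+1}^n\|X_t-\tilde X_t\|^2$, and write $\mathcal R(S)$ for the population error of a scheme $S$. The following is a sieve version of the consistency argument in~\cite{PSY}.

\begin{Proposition}[Consistency]\label{pr:cons}
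If $(X_t)$ is strictly stationary and ergodic, and $L=L(n)\to\infty$ slowly enough, then $\mathcal R(\hat S_n)\to\cE^+_r$ in probability.
\end{Proposition}

\section{Practical implementation}\label{se:pr}

The scheme of Theorem~\ref{th:random} involves no spectral estimation. One expands the curves in $d$ orthonormal basis functions, multiplies the coefficient vectors by a fixed $6q\times d$ matrix of independent standard normal entries, and regresses $X_t$ on the current and lagged scores. By Markov's inequality, at least half of the draws have a population error within twice the stated bound. Such a scheme can also serve as the starting point of an alternating least squares algorithm like that of~\cite{PSY}. The admissible growth of $L$ in Proposition~\ref{pr:cons} depends on the process, and we give no rule for choosing it.

\section{Conclusion}\label{se:con}

The dynamic eigenvalues, which describe the two-sided optimum exactly, also determine the worst-case performance of one-sided filters. The dependence of the eigenfunctions on the frequency can cost no more than a geometric mean of eigenvalues and a constant factor in the number of components.

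Three limitations should be noted. The constant $K$ produced by the proof is large, and we have not tried to reduce it. We do not know whether the factor $6$ can be replaced by $1$, with $\gamma_{q+1}$ or $\gamma_q$ in the bound. Finally, unlike dynamic FPC scores, our scores need not be mutually uncorrelated.

\appendix
\section{General methodology and proofs}

\subsection{Filters as analytic functions}\label{se:filt}

Integrals without further indication are taken over the unit circle $\TT$, with respect to normalized Lebesgue measure. For matrices, $\|\cdot\|$ is the Frobenius norm. We write $\|\cdot\|_2$ for the $L^2(\TT)$ norm, $\cH^p$ for Hardy spaces of scalar, vector or matrix functions, and $P_-$ for the projection onto the negative Fourier coefficients.

Fix $H_d$ and an orthonormal basis of it. Let $F(e^{\ii\theta})$ be the matrix of $2\pi Q_d\mathcal F_\theta Q_d$. Its eigenvalues $\mu_1\ge\mu_2\ge\cdots$, continued by zeros, satisfy $\mu_m\le2\pi\lambda_m$. For a scheme with curves in $H_d$, let $\Psi(z)$ have the columns $\sum_\ell\phi_{m\ell}z^\ell$, and let $c(z)$ have the rows $\sum_\ell\upsilon_{m\ell}'z^\ell$. Since $\sum_\ell\ip{X_{t-\ell}}{\psi_\ell}$ has second moment $\int\psi^*F\psi$, where $\psi(z)=\sum_\ell\psi_\ell z^\ell$, we get
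\begin{equation}\label{e:err}
E\|X_t-\tilde X_t\|^2=E\|X_t-Q_dX_t\|^2+\int\|F^{1/2}(I-\Psi c)\|^2 .
\end{equation}

Conversely, let $\Psi,c\in\cH^\infty$ be complex, of sizes $d\times r$ and $r\times d$. Their Fej\'er means are polynomials which converge boundedly a.e., so the integral in \eqref{e:err} converges. For polynomials, write $\Psi=\Psi_1+\ii\Psi_2$ and $c=c_1+\ii c_2$ with real coefficients. As $X_t$ is real, replacing $\Psi c$ by $\Psi_1c_1-\Psi_2c_2$ does not increase the integral. Thus {\it the right-hand side of \eqref{e:err}, for any bounded analytic pair with $r$ complex components, is an upper bound for $\cE^+_{2r}$.}

\subsection{Two propositions on analytic matrix functions}

In this subsection, $F$ is any measurable function on $\TT$ whose values are non-negative $d\times d$ matrices, $\nu$ is a positive measurable function, and $\kappa\ge0$ is a constant such that
\begin{equation}\label{e:kappa}
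\log\det(I+F/\nu)\le\kappa\quad\text{a.e.}
\end{equation}
The first proposition provides a one-sided filter which is small in Frobenius norm, but has no constraint on its rank.

\begin{Proposition}\label{pr:pre}
Under \eqref{e:kappa}, there is a $d\times d$ function $B\in\cH^\infty$ with
\[
\|F^{1/2}(I-B)\|^2+\nu\|B\|^2\le K\kappa\nu\quad\text{a.e.}
\]
\end{Proposition}

The second one controls the rank. Let $G$ be a $d\times r$ matrix of independent standard complex Gaussian variables, with density $\pi^{-1}e^{-|w|^2}$.

\begin{Proposition}\label{pr:main}
Assume \eqref{e:kappa}, that $\nu$ is integrable, and that $\tr F(F+\nu I)^{-1}\le r$ a.e. Then
\[
E\inf_{c\in\cH^\infty}\int\|F^{1/2}(I-Gc)\|^2\le Kr\Big(1+\frac\kappa r\Big)^3e^{5\kappa/(2r)}\int\nu .
\]
\end{Proposition}

\subsection{Proofs for Section~\ref{se:met}}

Let $F$ be as in Appendix~\ref{se:filt}, and fix $\eta>0$. For $m\le q$, put
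\[
\ell_m:=\Lambda_m+\eta,\qquad x_m:=\frac{2\pi\lambda_m+\eta}{\ell_m},\qquad\bar x:=\frac1q\sum_{m\le q}x_m .
\]
Then $\mu_m\le\ell_mx_m$ and $\int x_m=\int\bar x=1$. By concavity,
\begin{equation}\label{e:jensen}
\sum_{m\le q}\log(1+x_m/\bar x)\le q\log2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Put $\cE':=\cE_q+\eta$ and $\nu:=q^{-1}(2\pi\sum_{m>q}\lambda_m+\cE'\bar x)$. Then $\int\nu\le2\cE'/q$ and $\sum_{m>q}\mu_m/\nu\le q$, so that $\tr F(F+\nu I)^{-1}\le2q$. By \eqref{e:jensen} and $1+ab\le(1+a)(1+b)$, condition \eqref{e:kappa} holds with
\[
\kappa:=q+q\log2+\sum_{m\le q}\log(1+q\ell_m/\cE').
\]
Apply Proposition~\ref{pr:main} with $r=3q$, where $G$ has the columns $(\zeta_{2m-1}+\ii\zeta_{2m})/\sqrt2$. Since $(1+y)^3e^{5y/6}\le Ke^y$ for $y\ge0$, its bound is at most
\[
Ke^{\kappa/q}\cE'\le K\prod_{m\le q}(\cE'+q\ell_m)^{1/q}.
\]
Use Appendix~\ref{se:filt} and let $\eta\to0$.

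For the last assertion, the arithmetic mean of $\cE_q+q\Lambda_m$ is at most $q\cE_0/p$ over $m\le p$, and at most $q\cE_p/(q-p)$ over $p<m\le q$. Conclude by the inequality of arithmetic and geometric means and by $y^{-y}(1-y)^{-(1-y)}\le2$, with $y=p/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We apply the random projection after two preliminary filters, which keep it from disturbing the small eigenvalues. Put
\[
\nu:=\ell_q(\bar x+x_q),\qquad\kappa:=q+\sum_{m\le q}\log(\ell_m/\ell_q),\qquad\gamma:=(\ell_1\cdots\ell_q)^{1/q}.
\]
Then $\int\nu=2\ell_q$ and $\ell_qe^{\kappa/q}=e\gamma$. In particular, $\kappa\int\nu\le Kq\gamma$. Split $F=F_1+F_2$, where $F_1$ is the positive part of $F-\mu_{q+1}I$. The rank of $F_1$ is at most $q$, and
\[
0\le F_2\le\nu I,\qquad\int\tr F_2\le\cE_q+q\Lambda_{q+1}\le\cE_q+q\gamma .
\]
By \eqref{e:jensen}, $\log\det(I+F_1/\nu)\le\kappa$.

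{\it Step 1: two filters.} Consider the condition
\begin{equation}\label{e:good}
\|F_1^{1/2}(I-B)\|^2+\nu\|B\|^2\le K\kappa\nu\quad\text{a.e.}
\end{equation}
Writing $F_1^{1/2}B=F_1^{1/2}-F_1^{1/2}(I-B)$, we see that it implies
\begin{equation}\label{e:dom}
B^*(F_1+\nu I)B\le2F_1+N,\quad\text{with }N\ge0\text{ and }\tr N\le K\kappa\nu .
\end{equation}
Proposition~\ref{pr:pre} gives $B_1\in\cH^\infty$ satisfying \eqref{e:good}. Recall that $\log\det(I+U+V)\le\log\det(I+U)+\tr V$ for $U,V\ge0$. By \eqref{e:dom}, the function $B_1^*(F_1+\nu I)B_1$ therefore satisfies \eqref{e:kappa} with $K\kappa$ in place of $\kappa$. A second application of Proposition~\ref{pr:pre} gives $B_2\in\cH^\infty$ with
\[
\|(F_1+\nu I)^{1/2}(B_1-B_1B_2)\|^2+\nu\|B_2\|^2\le K\kappa\nu .
\]
By the triangle inequality, $B:=B_1B_2$ also satisfies \eqref{e:good}.

{\it Step 2: reduction of the rank.} Let $F_3:=B^*(F_1+\nu I)B+\nu B_2^*B_2$. Again $F_3\le2F_1+N$, with $N\ge0$ and $\tr N\le K_1\kappa\nu$ for an absolute constant $K_1\ge2$. Put $\nu':=K_1(\kappa/q)\nu\ge2\nu$. The $(q+j)$-th eigenvalue of $F_3$ is at most the $j$-th eigenvalue of $N$. Hence
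\[
\tr F_3(F_3+\nu'I)^{-1}\le2q,\qquad\log\det(I+F_3/\nu')\le\kappa+q .
\]
Proposition~\ref{pr:main} with $r=3q$ gives a matrix $G$ and $c\in\cH^\infty$ such that
\[
\int\|F_3^{1/2}(I-Gc)\|^2\le Kq(1+\kappa/q)^4e^{5\kappa/(6q)}\ell_q\le Kq\gamma .
\]
Put $\Pi:=BGc$. The left-hand side equals
\[
\int\Big(\|F_1^{1/2}(B-\Pi)\|^2+\nu\|B-\Pi\|^2+\nu\|B_2-B_2Gc\|^2\Big).
\]
Together with Step~1, this yields
\begin{equation}\label{e:four}
\int\Big(\|F_1^{1/2}(I-\Pi)\|^2+\nu\|\Pi\|^2+\nu\|B_1\|^2+\nu\|B_2Gc\|^2\Big)\le Kq\gamma .
\end{equation}

{\it Step 3: the small eigenvalues.} Since $\Pi=B_1(B_2Gc)$ and $F_2\le\nu I$,
\begin{align*}
\|F_2^{1/2}(I-\Pi)\|^2&=\tr F_2-2\re\tr(F_2\Pi)+\|F_2^{1/2}\Pi\|^2\\
&\le\tr F_2+2\nu\|B_1\|\,\|B_2Gc\|+\nu\|\Pi\|^2 .
\end{align*}
With \eqref{e:four}, we obtain $\int\|F^{1/2}(I-\Pi)\|^2\le\cE_q+Kq\gamma$. Now $\Psi:=BG\in\cH^\infty$ has $3q$ columns, so Appendix~\ref{se:filt} gives
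\[
\cE^+_{6q}\le E\|X_t-Q_dX_t\|^2+\cE_q+Kq\gamma .
\]
Let $H_d$ increase to $H$, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
If $\Lambda_N=0$, the bound is zero and white noise will do. Otherwise, there is a real upper triangular $N\times N$ matrix $R$ with singular values $\Lambda_1^{1/2},\ldots,\Lambda_N^{1/2}$, all of whose diagonal entries equal $\gamma_N^{1/2}$ (Horn~\cite{Ho}; see also~\cite{JHL}). Let $(e_m)$ be an orthonormal basis of $H$, let the $\epsilon^m_t$ be independent standard normal variables, and fix an integer $D\ge1$. Define
\[
X_t:=\sum_{m\le N}\Big(\sum_{k=m}^NR_{mk}\,\epsilon^k_{t-(k-m)D}\Big)e_m+\sum_{m>N}\Lambda_m^{1/2}\epsilon^m_te_m .
\]
The transfer function of the first $N$ coordinates is $U_\theta^*RU_\theta$, where $U_\theta=\mathrm{diag}(e^{-\ii mD\theta})$ is unitary. So the dynamic eigenvalues are as stated.

Take a block $J$ of $D$ consecutive times, and condition on all $\epsilon^m_s$ with $s\notin J$. The curves $(X_t\colon t\in J)$ are then jointly Gaussian. Their covariance operator has trace $D(\cE_N+N\gamma_N)$ and largest eigenvalue $\gamma_N$. The records made before $J$ are fixed by the conditioning. At most $r(D+b)$ further records are available for estimating the curves in the block, and each is an affine function of $(\epsilon^m_t\colon t\in J)$. Conditioning on them lowers the trace by at most $r(D+b)\gamma_N$. The average error over $J$ is thus at least
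\[
\cE_N+(N-r-rb/D)\gamma_N .
\]
For $b=0$, this gives \eqref{e:lower}. For $b>0$, take $D$ large.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary~\ref{co:worst} is immediate, because $\cE_r^+$ decreases in $r$.

In Corollary~\ref{co:rates}, part (a) follows from Theorem~\ref{th:upper}, since $q!\ge(q/e)^q$ and $q^{-1}\sum_{m\le q}m^\alpha\ge q^\alpha/(1+\alpha)$. Part (b) follows from Theorem~\ref{th:random}, since $\varepsilon^{-p/q}\le e$ for $q=\lceil p\log(e/\varepsilon)\rceil$. For (c), apply Theorem~\ref{th:lower} with $N=2r$. Take $\Lambda_m=(1-\varepsilon)/p$ for $m\le p$, $\Lambda_m=\varepsilon/(N-p)$ for $p<m\le N$, and $\Lambda_m=0$ for $m>N$. Then $r\gamma_N\ge\frac12(1-\varepsilon)^{p/N}\varepsilon^{1-p/N}$.

For Corollary~\ref{co:fore}, take a nearly optimal scheme of dimension $6q$, and add the scores $P_tY_{m,t+k}$ for $1\le k\le h$. These can be approximated in mean square by finite one-sided filters. The forecast $P_t\tilde X_{t+h}$ is a linear function of the present and past values of the enlarged family. By orthogonality,
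\[
E\|X_{t+h}-P_t\tilde X_{t+h}\|^2=E\|X_{t+h}-P_tX_{t+h}\|^2+E\|P_t(X_{t+h}-\tilde X_{t+h})\|^2,
\]
and the last term is at most $E\|X_t-\tilde X_t\|^2$.
\end{proof}

\section{Large sample properties}

We prove Proposition~\ref{pr:cons}. Fix $L$. On $\mathcal S_L$, the averaged least squares criterion is a linear combination, with bounded coefficients, of finitely many sample means. These are the means of $\|X_t\|^2$ and of products of two coordinates of $X_t,\ldots,X_{t-2L}$. By the ergodic theorem, the maximal difference $\Delta_{n,L}$ between the criterion and $\mathcal R$ over $\mathcal S_L$ tends to zero a.s. Hence $\Delta_{n,L(n)}\to0$ in probability if $L(n)$ grows slowly enough. Now
\[
\cE^+_r\le\mathcal R(\hat S_n)\le\min_{\mathcal S_{L(n)}}\mathcal R+2\Delta_{n,L(n)} .
\]
The minimum tends to $\cE^+_r$, because $\mathcal R$ is continuous in the curves of a scheme. \qed

\section{Technical results and background}

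\subsection{Hardy spaces}

We use three known results. Their constants do not depend on any dimension.

\medskip\noindent{\bf (F1)} {\it Spectral factorization}~\cite{WM,GK}. A bounded Hermitian matrix function $M\ge I$ on $\TT$ can be written as $M=T^*T$ with $T,T^{-1}\in\cH^\infty$. The factor is unique up to a constant unitary matrix on the left. If $M$ belongs to the Wiener algebra of absolutely convergent Fourier series, so do $T$ and $T^{-1}$.

Note that $T^{-1}(z)$ is a contraction throughout the disc, and that $\log|\det T(z)|^2$ is the Poisson integral of $\log\det M$.

\medskip\noindent{\bf (F2)} {\it Hankel operators.} Let $\Gamma$ be a bounded function on $\TT$ with values in a separable Hilbert space. Suppose that $\|P_-(\Gamma\circ\chi)\|_2^2\le\beta$ for every automorphism $\chi$ of the disc. Then
\[
\|P_-(h\Gamma)\|_2^2\le4e\beta\|h\|_2^2\quad\text{for all scalar }h\in\cH^2,
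\]
and there is $C\in\cH^\infty$ with $\|\Gamma-C\|^2\le4e\beta$ a.e.

The first claim is the reproducing kernel thesis in the form of Treil~\cite[Theorem~1.1 and Lemma~2.1]{Tr}. The second follows from it by the vector-valued Nehari theorem~\cite{Pa}.

\medskip\noindent{\bf (F3)} {\it Corona theorem}, with the bound of Tolokonnikov and Uchiyama (see~\cite[Appendix~3]{Ni} and~\cite{TW}). Let $f=(f_k)$ be a vector of analytic functions with $0<\delta\le\|f(z)\|\le1$ in the disc. Then $\sum_k\alpha_kf_k=1$ for some analytic $\alpha=(\alpha_k)$ with $\sup_z\|\alpha(z)\|\le K\delta^{-2}\log(e/\delta)$.

\subsection{An inequality for random spectral factors}

Let $G$ be as in Proposition~\ref{pr:main}, and let $e_i$ now denote coordinate vectors.

\begin{lemma}\label{le:key}
Let $F$ be a $C^\infty$ function on $\TT$ whose values are non-negative $d\times d$ matrices. Factor $M:=I+G^*FG=T^*T$ as in (F1), and put $A:=T^{-1}$ and $\Gamma_{ij}:=A^*G^*Fe_ie_j^*A$, for $i\le d$ and $j\le r$. Then
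\begin{equation}\label{e:keya}
E\sum_{i,j}\|P_-\Gamma_{ij}\|_2^2\le\int\log\det(I+rF),
\end{equation}
and, at every point of $\TT$,
\begin{equation}\label{e:keyb}
E\big[\tr(M^{-1})\tr(F-FGM^{-1}G^*F)\big]\le\log\det(I+rF).
\end{equation}
\end{lemma}

\begin{proof}
Denote the entries of $G$ by $w_k$, with $k=(i,j)$, and put $\partial_k=\partial/\partial w_k$ and $\db_k=\partial/\partial\bar w_k$. Gaussian integration by parts reads $E\db_kf=Ew_kf$ and $E\partial_kf=E\bar w_kf$. We interpolate by setting
\[
M:=I+\tau G^*FG=T^*T,\qquad A:=T^{-1},\qquad0\le\tau\le1,
\]
and a dot denotes $\partial/\partial\tau$. Normalize $T$ so that $T(0)$ is upper triangular, with positive diagonal entries $e^{\varphi_1},\ldots,e^{\varphi_r}$. The quantities in the lemma do not depend on this choice.

{\it Step 1: regularity.} Let $\mathcal P$ be the linear map on matrix functions which keeps the positive Fourier coefficients, the strictly upper triangular part of the constant coefficient, and half of its diagonal. On normalized analytic elements of the Wiener algebra, the derivative of $T\mapsto T^*T$ sends an increment $vT$ to $T^*(v+v^*)T$, and $v=\mathcal P(v+v^*)$. This derivative is invertible. By the inverse function theorem and uniqueness, $T$ is a smooth function of $(G,\tau)$ with values in the Wiener algebra. Put
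\[
a_k:=(\db_kT)A,\qquad b_k:=(\partial_kT)A,\qquad u:=\dot TA .
\]
These functions are analytic in $z$ and upper triangular at $z=0$. We have
\begin{equation}\label{e:first}
A^*(\partial_kM)A=a_k^*+b_k,\qquad S:=A^*\dot MA=u+u^*,
\end{equation}
and $a_k$, $b_k$, $u$ are the images under $\mathcal P$ of $A^*(\db_kM)A$, $A^*(\partial_kM)A$, $S$. Now $A$ is a contraction, and $\mathcal P$ is bounded on $L^p$ for $1<p<\infty$. It follows that the $L^p$ norms of $a_k,b_k,u$, and then those of their first derivatives in $(G,\tau)$, are bounded by polynomials in $\|G\|$. This justifies the differentiations and integrations by parts below.

{\it Step 2: algebraic identities.} With $[x,y]:=xy-yx$, the equality of mixed derivatives of $T$ gives
\begin{equation}\label{e:flat}
\dot a_k=\db_ku+[u,a_k],\qquad\partial_ka_k=\db_kb_k+[b_k,a_k].
\end{equation}
Since $\sum_k\bar w_k\db_kM=\tau\dot M$, we also have
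\begin{equation}\label{e:euler}
\sum_k\bar w_ka_k=\tau u,\qquad\sum_k\bar w_k\db_k\varphi_j=\tau\dot\varphi_j .
\end{equation}
Define $R:=\sum_kT\,\db_k(M^{-1}\partial_kM)\,A$. By \eqref{e:first}, $M^{-1}\partial_kM=A(a_k^*+b_k)T$. Differentiating and using \eqref{e:flat}, we find
\begin{equation}\label{e:R1}
R=\sum_k\big(\db_k(a_k^*)+\partial_ka_k+[a_k^*,a_k]\big).
\end{equation}
On the other hand, $\partial_kM=\tau G^*Fe_ie_j^*$, and so
\begin{equation}\label{e:R2}
\begin{split}
R&=\sum_kA^*\big(\db_k\partial_kM-(\db_kM)M^{-1}\partial_kM\big)A\\
&=\tr(\tau F-\tau^2FGM^{-1}G^*F)\,A^*A\ \ge\ 0 .
\end{split}
\end{equation}
The trace is non-negative because the matrix inside it equals $\tau F^{1/2}(I+\tau F^{1/2}GG^*F^{1/2})^{-1}F^{1/2}$.

{\it Step 3: an energy identity.} Let
\[
J_1(\tau):=E\sum_k\|a_k\|_2^2,\qquad J_2(\tau):=E\sum_{j,k}|\db_k\varphi_j|^2 .
\]
We use \eqref{e:flat}, integration by parts, and then \eqref{e:euler} and \eqref{e:R1}:
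\begin{align*}
\dot J_1&=2\re E\int\sum_k\tr\big(a_k^*\db_ku+u[a_k,a_k^*]\big)\\
&=2\re E\int\tr\Big(u\sum_k\big(-\db_k(a_k^*)+w_ka_k^*+[a_k,a_k^*]\big)\Big)\\
&=-E\int\tr(SR)+2\tau E\|u\|_2^2+2\re E\int\tr\Big(u\sum_k\partial_ka_k\Big).
\end{align*}
The last integrand is analytic in $z$, so its integral is its value at $z=0$. There the matrices are triangular, and the value is $\sum_{j,k}\dot\varphi_j\,\partial_k\db_k\varphi_j$. Another integration by parts and \eqref{e:euler} show that the last term equals $-\dot J_2+2\tau E\sum_j\dot\varphi_j^2$. Moreover, $\int\tr(u^2)=\sum_j\dot\varphi_j^2$, whence $\|S\|_2^2=2\|u\|_2^2+2\sum_j\dot\varphi_j^2$. Altogether,
\begin{equation}\label{e:energy}
\dot J_1+\dot J_2=E\int\big(\tau\|S\|^2-\tr(SR)\big).
\end{equation}

{\it Step 4: conclusion.} We have $S\ge0$ and $\tau S=I-A^*A\le I$. By \eqref{e:R2}, the integrand in \eqref{e:energy} is therefore at most
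\[
\tr S=\frac{\partial}{\partial\tau}\log\det M .
\]
Both $J_1$ and $J_2$ vanish at $\tau=0$. From now on $\tau=1$, and we have obtained $J_1\le E\int\log\det M$. Since $\log\det$ is concave and $EGG^*=rI$,
\[
E\log\det M=E\log\det(I+F^{1/2}GG^*F^{1/2})\le\log\det(I+rF).
\]
By \eqref{e:first}, $\Gamma_k=a_k^*+b_k$ with $b_k$ analytic. Thus $\|P_-\Gamma_k\|_2\le\|a_k\|_2$, and \eqref{e:keya} follows.

By \eqref{e:R2}, the left-hand side of \eqref{e:keyb} is $E\tr R$. Finally,
\begin{align*}
E\tr R&=E\sum_k\db_k\partial_k\log\det M=E\sum_kw_k\partial_k\log\det M\\
&=E\tr(I-M^{-1})\le E\log\det M .\qedhere
\end{align*}
\end{proof}

\subsection{Proofs for Appendix~A}

\begin{proof}[Proof of Proposition~\ref{pr:pre}]
By \eqref{e:kappa}, $F/\nu$ is bounded. Factor $I+F/\nu=T^*T$, and put $A:=T^{-1}$. Let $\chi$ be an automorphism of the disc, and let $z_0=\chi(0)$. As $A$ is a contraction and $1-y\le-\log y$,
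\[
\|P_-(A^*\circ\chi)\|_2^2=\|A\circ\chi\|_2^2-\|A(z_0)\|^2\le d-\|A(z_0)\|^2\le-\log|\det A(z_0)|^2\le\kappa .
\]
By (F2), there is $C\in\cH^\infty$ with $\|C-A^*\|^2\le4e\kappa$. Put $B:=I-AC$ and $B_0:=I-AA^*=F(F+\nu I)^{-1}$. Completing the square and using $A^*(F+\nu I)A=\nu I$, we get
\begin{align*}
\|F^{1/2}(I-B)\|^2+\nu\|B\|^2&=\nu\tr B_0+\|(F+\nu I)^{1/2}(B-B_0)\|^2\\
&=\nu\tr B_0+\nu\|C-A^*\|^2\le(1+4e)\kappa\nu .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
Lemma~\ref{le:key} will show that the series can be reconstructed well after multiplication by any entry of $A$. The corona theorem will then remove this multiplier.

{\it Step 1: normalization.} Let a tilde denote harmonic conjugation. Following the iteration of Rubio de Francia, put $v_0:=(r\nu)^{1/2}$, $v_{k+1}:=|\tilde v_k|$ and $v:=\sum_{k\ge0}2^{-k}v_k$. Then $v\ge v_0$, $\|v\|_2\le2\|v_0\|_2$ and $|\tilde v|\le2v$. The function $g:=v+\ii\tilde v\in\cH^2$ has positive real part, so it is outer. It satisfies
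\begin{equation}\label{e:g}
v\le|g|\le\sqrt5\,v,\qquad\|g\|_2^2\le8r\int\nu .
\end{equation}
The function $F_0:=F/|g|^2$ takes its values in the compact set
\[
\mathcal K:=\{V\ge0\colon\ \log\det(I+rV)\le\kappa,\ \ \tr\big(rV(I+rV)^{-1}\big)\le r\}.
\]
On $\mathcal K$, we have $\tr V\le e^\kappa/r$. For fixed $G$ and scalar $h\in\cH^2$, define
\[
\rho(h)^2:=\inf_{c\in\cH^2}\int\big(\|F_0^{1/2}(hI-Gc)\|^2+\|c\|^2\big).
\]
Since polynomial multiples of $g$ are dense in $\cH^2$, the infimum in the proposition is at most $\rho(g)^2$. We shall bound $E\rho(g)^2$, using only that $F_0$ takes its values in $\mathcal K$.

We may assume that $F_0$ is smooth. Indeed, $\mathcal K$ is stable under multiplication by numbers in $[0,1]$. Multiplying step functions by smooth cut-offs, we thus find smooth $\mathcal K$-valued functions $F^{(n)}$ which converge to $F_0$ a.e. For fixed $G$, the corresponding minimizers $c_n$ are bounded in $\cH^2$. Along a subsequence with weak limit $c$, the functions $(F^{(n)})^{1/2}(gI-Gc_n)$ converge weakly to $F_0^{1/2}(gI-Gc)$. Hence $\rho(g)\le\liminf_n\rho^{(n)}(g)$, and Fatou's lemma applies.

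We record two properties of $\rho$. Taking $c=0$ gives the first. For the second, let $\alpha=(\alpha_k)\in\cH^\infty$, combine the minimizers $c_k$ for the $h_k$ into $\sum_k\alpha_kc_k$, and apply the Cauchy--Schwarz inequality pointwise. We obtain
\begin{equation}\label{e:rho}
\rho(h)^2\le\frac{e^\kappa}r\|h\|_2^2,\qquad
\rho\Big(\sum_k\alpha_kh_k\Big)^2\le\sup_z\|\alpha(z)\|^2\sum_k\rho(h_k)^2 .
\end{equation}

{\it Step 2: the entries of $A$.} Let $M$, $A$ and $\Gamma_{ij}$ be as in Lemma~\ref{le:key}, for $F_0$. The $(d+r)\times r$ matrix function
\[
\Theta:=\begin{pmatrix}F_0^{1/2}G\\ I\end{pmatrix}A
\]
satisfies $\Theta^*\Theta=I$. Since $A\cH^2=\cH^2$, the number $\rho(h)^2$ is the sum over $i$ of the squared distances from $(hF_0^{1/2}e_i,0)$ to $\Theta\cH^2$. Therefore
\[
\rho(h)^2=\int|h|^2\tr(F_0-F_0GM^{-1}G^*F_0)+\|P_-(hA^*G^*F_0)\|_2^2 .
\]
Take $h=gA_{jk}$ and sum over the entries of $A$. As $\|A\|^2=\tr M^{-1}$,
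\[
\sum_{j,k}\rho(gA_{jk})^2=\int|g|^2\tr(M^{-1})\tr(F_0-F_0GM^{-1}G^*F_0)+\sum_{i,j}\|P_-(g\Gamma_{ij})\|_2^2 .
\]
By \eqref{e:keyb}, the first term has expectation at most $\kappa\|g\|_2^2$.

For the second term, regard $\Gamma=(\Gamma_{ij})$ as a function on $\TT$ with values in the Hilbert space of square-integrable arrays depending on $G$. It is bounded, since $\sum_{i,j}\|\Gamma_{ij}\|^2\le r\tr F_0$. For an automorphism $\chi$ of the disc, $F_0\circ\chi$ is smooth and $\mathcal K$-valued, and $T\circ\chi$ is a spectral factor of $M\circ\chi$. So \eqref{e:keya}, applied to $F_0\circ\chi$, verifies the hypothesis of (F2) with $\beta=\kappa$. We conclude that
\begin{equation}\label{e:entries}
E\sum_{j,k}\rho(gA_{jk})^2\le(1+4e)\kappa\|g\|_2^2 .
\end{equation}

{\it Step 3: a cut-off where $\det M$ is large.} Let $\omega$ be an analytic $r$-th root of $\det A$. Then $\omega,1/\omega\in\cH^\infty$, and the inequality of arithmetic and geometric means gives
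\begin{equation}\label{e:amgm}
|\omega(z)|\le\|A(z)\|/\sqrt r\le1\qquad(|z|<1).
\end{equation}
Put $\delta:=\exp(-5\kappa/(8r)-8)$, and define $y:=(\delta/|\omega|)\mathbf 1\{|\omega|<\delta\}$ on $\TT$. Since $|\omega|^{-2r}=\det M$, we have $y^2\le\delta^{8r}(\det M)^4$.

Fix a point of $\TT$. Let $s_m$ be the eigenvalues of $rF_0$ there, and put $p_m:=s_m/(1+s_m)$, so that $\sum_mp_m\le r$. Hadamard's inequality, in an eigenbasis of $F_0$, gives
\[
\det M\le\prod_m(1+s_m\xi_m)\le e^\kappa\prod_m(1+p_m\xi_m),
\]
where the $\xi_m$ are independent, and each is an average of $r$ standard exponential variables. By Jensen's inequality, $E(1+\xi_m)^4\le65$. By convexity in $p_m$, it follows that $E(1+p_m\xi_m)^4\le1+64p_m$. Thus $E(\det M)^4\le e^{4\kappa+64r}$, and
\begin{equation}\label{e:y}
Ey^2\le e^{-\kappa}\quad\text{at every point of }\TT .
\end{equation}

Let $g_1:=yv+\ii\,\widetilde{yv}\in\cH^2$ and $\psi:=g/(g+g_1)$. The denominator has real part $(1+y)v>0$, so it is outer. By \eqref{e:g}, we have on $\TT$
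\[
|\psi|\le\frac{\sqrt5}{1+y}\le\frac{\sqrt5\,|\omega|}\delta,\qquad|g(1-\psi)|\le\sqrt5\,|g_1| .
\]
Hence $\psi\in\cH^\infty$ and, by the maximum principle,
\begin{equation}\label{e:psi}
|\psi(z)|\le\sqrt5\,\min\{1,|\omega(z)|/\delta\}\qquad(|z|<1).
\end{equation}
Since $\|g_1\|_2^2\le2\|yv\|_2^2$, we obtain from \eqref{e:rho} and \eqref{e:y} that
\begin{equation}\label{e:cut}
E\rho\big(g(1-\psi)\big)^2\le\frac{10e^\kappa}r\,E\|yv\|_2^2\le\frac{10}r\|g\|_2^2 .
\end{equation}

{\it Step 4: removing the multiplier.} Let $f$ be the vector formed by the $r^2$ functions $A_{jk}/\sqrt r$ and the function $1-\psi$. By \eqref{e:amgm} and \eqref{e:psi}, $\|f(z)\|\le4$. At a point where $|\psi(z)|\le1/2$, we have $\|f(z)\|\ge1/2$. At any other point, $\|f(z)\|\ge|\omega(z)|\ge\delta/5$. So (F3), applied to $f/4$, gives an analytic $\alpha$ with
\[
\sum_k\alpha_kf_k=1,\qquad\sup_z\|\alpha(z)\|\le K\delta^{-2}\log(e/\delta).
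\]
This bound does not depend on $G$. Write $g=\sum_k\alpha_k(gf_k)$ and use \eqref{e:rho}, \eqref{e:entries} and \eqref{e:cut}:
\[
E\rho(g)^2\le K\delta^{-4}\log^2(e/\delta)\,\frac{1+\kappa}r\,\|g\|_2^2 .
\]
The definition of $\delta$ and \eqref{e:g} now give the stated bound.
\end{proof}

\end{document}
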